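# Itinerant Ferromagnetism at Every Fractional Filling of an Optical Flux Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fermions in a deep three-beam optical flux lattice, with one beam slightly attenuated, order ferromagnetically at any filling $0<\nu<1$. The required $s$-wave repulsion is exponentially small in the square root of the lattice depth. The result holds for the two-band Hamiltonian without mean-field approximation, in the thermodynamic limit, at zero and small nonzero temperature, and with a weak Raman coupling that violates conservation of the magnetization.

In free space, a repulsive Fermi gas reaches its Stoner threshold only at couplings where it decays rapidly into molecules [1]. Baur and Cooper [2] proposed to lower this threshold with an optical flux lattice [3]. At filling $\nu=1/4$, their Hartree-Fock calculation gave about a quarter of the free-space critical coupling $\tilde g=2\pi$. Exact diagonalization for nine atoms later found partial polarization down to about a tenth of it [4]. Scalar lattices also lower the threshold [5], and much flatter flux-lattice bands have since been designed [6]. However, Stoner transitions can disappear when correlations are included or the system is enlarged [7]. Here we prove that a flux lattice supports long-range order at every fractional filling, with a threshold that can be reduced by an arbitrarily large factor.

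The mechanism is an excluded length. Opposite spins occupy interleaved wells, and their repulsion falls more slowly with lattice depth than the tunneling does. Attenuating one beam makes the atoms move mainly along zigzag chains, where each domain wall removes half a lattice spacing from the Fermi gas. The difficulty is to turn this cost into long-range order. The rigorous metallic ferromagnets known to us conserve the magnetization [8]. Quantum Pirogov-Sinai theory [9] and the recent gapless Peierls argument of Yin and Lucas [10] start from classical Hamiltonians. Our phases are perturbed Fermi seas, and the symmetry relating them cannot be applied inside a droplet without changing its shape. We keep the standard contour geometry [11] and, as in Ref. [10], deduce small probabilities from energy barriers. The new step is to obtain those barriers by smoothly gluing states from systems of different sizes.

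We use the lattice of Refs. [2,3] with the amplitude of the third beam multiplied by $\lambda$. The wave vectors are $\boldsymbol\kappa_1=-\frac\kappa2(\sqrt3,1)$, $\boldsymbol\kappa_2=\frac\kappa2(\sqrt3,-1)$ and $\boldsymbol\kappa_3=\kappa(0,1)$, with differences $\boldsymbol\kappa'_1=\boldsymbol\kappa_1-\boldsymbol\kappa_2$, $\boldsymbol\kappa'_2=\boldsymbol\kappa_3-\boldsymbol\kappa_1$ and $\boldsymbol\kappa'_3=\boldsymbol\kappa_2-\boldsymbol\kappa_3$. One atom has Hamiltonian $\mathbf p^2/2m+V_{\rm sc}+\hat{\boldsymbol\sigma}\cdot\mathbf B$, where

$$
\begin{aligned}
V_{\rm sc}&=V_0(3\cos^2\theta-1)\sum_j\alpha_j\cos(\boldsymbol\kappa'_j\cdot\mathbf r),\\
B_z&=\sqrt3\,V_0\sin^2\theta\sum_j\alpha_j\sin(\boldsymbol\kappa'_j\cdot\mathbf r),\\
B_x+iB_y&=\epsilon V_0\cos\theta\,\big(e^{-i\boldsymbol\kappa_1\cdot\mathbf r}+e^{-i\boldsymbol\kappa_2\cdot\mathbf r}+\lambda e^{-i\boldsymbol\kappa_3\cdot\mathbf r}\big),
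\end{aligned}\tag{1}
$$

and $\alpha=(1,\lambda,\lambda)$. We take $\theta=\pi/4$ and write $s=V_0/E_R$, with $E_R=\hbar^2\kappa^2/2m$. For $\epsilon\ne0$, the three phasors at a zero of $B_x+iB_y$ form a nondegenerate triangle, and $B_z$ is proportional to its area. Thus $\mathbf B$ never vanishes, and the attenuation preserves the flux per cell.

The attenuation also preserves $\hat U_2=\hat\sigma_x\hat R_\pi$, a spin flip combined with a rotation by $\pi$. This is the cube of the sixfold operation of Ref. [2], and its breaking is what reduces $C_6$ to $C_3$ there.

We add a contact repulsion $\hbar^2\tilde g/m$ between the spins $\sigma=\pm$ and project onto two bands, the lowest band of each spin at $\epsilon=0$. All matrix elements of the kinetic, Raman and interaction terms within these bands are kept. This defines the many-body Hamiltonian $H$. Let $t$ be its largest spin-conserving tunneling amplitude, $N_\pm$ the spin populations, and $\nu$ the mean number of atoms per unit cell. In the grand canonical state we measure order by

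$$
m_z=\frac{\langle|N_+-N_-|\rangle}{\langle N_++N_-\rangle}.
$$

Our main result is the following. *Fix $0.7\le\lambda<1$, $0<\nu<1$, $\zeta>0$ and $0<a<\frac{16}3\sqrt\lambda-\frac{4\pi^2}9$. There are $s_0,\delta>0$ and a sequence of tori, with both sides tending to infinity, such that for*

$$
s\ge s_0,\qquad |\epsilon|\le e^{-\frac{10}3\sqrt{\lambda s}},\qquad 0<k_BT\le\delta t,
$$

*one has on every torus*

$$
m_z\ge1-\zeta\quad\text{if}\quad e^{-a\sqrt s}\le\tilde g\le2\pi,\tag{2}
$$

$$
m_z\le\zeta\quad\text{if}\quad 0\le\tilde g\le e^{-\frac43\sqrt{\lambda s}}.\tag{3}
$$

The bounds are uniform in $T$, so they also hold as $T\to0$. For $\lambda=0.9$, for example, they place the asymptotic threshold between $e^{-1.27\sqrt s}$ and $e^{-0.67\sqrt s}$. We first estimate the matrix elements of $H$, then establish four many-body inequalities, and finally combine them in an induction on the system size.

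For the matrix elements we measure lengths in $1/\kappa$ and energies in $E_R$. At $\epsilon=0$, spin $\pm$ sees the potential $s\sum_j\alpha_j\cos(\boldsymbol\kappa'_j\cdot\mathbf r\mp\pi/3)$, which has one nondegenerate minimum per cell. Relative to a well $p$ it equals $sv$ plus a constant, where

$$
v=2\sum_j\alpha_j\sin^2\frac{u_j}2,\qquad u_j=\boldsymbol\kappa'_j\cdot(\mathbf r-\mathbf r_p).
$$

Here $\sum_ju_j=0$ and $\sum_ju_j^2=\frac92|\mathbf r-\mathbf r_p|^2$. Wells of the same spin lie at $u_j\in2\pi\mathbb Z$. Seen from a $+$ well, the $-$ wells lie at $u_j\in4\pi/3+2\pi\mathbb Z$. Together they form a honeycomb lattice, whose bonds are the permutations of $(4\pi/3,-2\pi/3,-2\pi/3)$.

Let $d(p,\mathbf r)=\inf\int\sqrt v\,|d\mathbf r|$ be the Agmon distance, and let $A$ be the smallest such distance between wells of equal spin. We use two standard semiclassical results, valid for any $\eta'>0$ at large $s$.

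- The lowest band has a real orthonormal Wannier basis with $|\phi_p(\mathbf r)|\le e^{-\sqrt s[(1-\eta')d(p,\mathbf r)-\eta']}$. The tunneling amplitude between $p\neq q$ obeys the same bound with $d(p,\mathbf r_q)$ [12].
- The width of this band is $e^{-(A+o(1))\sqrt s}$ [13].

Applying the Cauchy-Schwarz inequality along a path gives

$$
d(p,\mathbf r)\ge\frac23\sum_j\sqrt{\alpha_j}\,\Phi(u_j),\qquad \Phi(u)=\int_0^{|u|}\Big|\sin\frac z2\Big|\,dz .\tag{4}
$$

Equality holds on the straight path to $u=2\pi(0,1,-1)$, so $A=\frac{16}3\sqrt\lambda$. This path defines the chain direction. Every other hop has distance at least $\min\{\frac83(1+\sqrt\lambda),2A\}>A$. Since the band minimum is at zero momentum, the hopping along the chains is $-t$ with $t=e^{-(A+o(1))\sqrt s}>0$.

For products of orbitals we use

$$
\Phi(z)+\Phi(u-z)\ge4-4\cos\frac{\min(|u|,2\pi)}4 .
$$

The right side exceeds $0.53$ at $|u|=2\pi/3$, equals $2$ at $4\pi/3$, and equals $4$ from $2\pi$ on. Inserting these values in Eq. (4) bounds the coefficient of $-\sqrt s$ in each exponent.

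- For two orbitals of opposite spin it is at least $\frac23\sqrt\lambda\,(2+1.06)>2\sqrt\lambda$. This controls the Raman terms.
- For a density interaction beyond nearest neighbors, some $|u_j|$ exceeds $2\pi$, giving at least $\frac43\sqrt\lambda\,(4+1.06)>A$.
- For an interaction involving two different wells of equal spin, two coordinates contribute $4$ each. The third contributes at least $1.06$ on pairing opposite spins, giving $\frac23\sqrt\lambda\,(9.06)>A$.

All these exponents also grow linearly with the separation of the wells, so the sums over sites converge.

We need a lower bound on the nearest-neighbor repulsion $U_{pq}=2\tilde g\int\phi_p^2\phi_q^2$. Put $\mathbf r_p=0$. Since $v\le\frac94r^2$, the positive periodic ground state $\psi_0=\sum_{p'}\phi_{p'}$ is a supersolution of $-\nabla^2+\frac94sr^2$. The Gaussian $e^{-\frac34(1+\eta')\sqrt s\,r^2}$ is a subsolution outside a disc of radius $O(s^{-1/4})$. On that disc $\psi_0\ge1$ at large $s$, by the harmonic approximation. By the maximum principle, $\psi_0$ therefore exceeds the Gaussian everywhere.

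At a bond midpoint $\frac34r^2=\pi^2/9$. All other wells of the same spin are at Agmon distance at least $A-\pi^2/9>\pi^2/9$, so their contribution to $\psi_0$ is negligible there. Integration over a small disc about the midpoint gives $U_{pq}\ge\tilde g\,e^{-(4\pi^2/9+o(1))\sqrt s}$.

We now label sites by $(x,y)$, where $y\in\mathbb Z$ numbers the chains, and $x$ is an integer for spin $+$ and a half-odd integer for spin $-$. Honeycomb bonds join consecutive sites of a chain. Rungs join $(x+\frac12,y)$ to $(x,y+1)$ for integer $x$. In units $t=k_B=1$, and including the chemical potential,

$$
H=K+U+Q,\qquad K=\sum_{pq}\xi_{pq}c_p^\dagger c_q,\qquad U=\sum_{\langle pq\rangle}U_{pq}n_pn_q .\tag{5}
$$

The term $K$ moves atoms by $x\to x\pm1$, with dispersion $\xi_k=-2\cos k-\mu$. The remainder $Q$, which includes the spin flips, is a sum of monomials of degree at most four. Define $\|Q\|_*$ by summing $|\text{coefficient}|\,(1+\text{diameter})^2$ over the monomials containing a site, and maximizing over sites.

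The estimates above show that $\|Q\|_*\to0$ as $s\to\infty$. They also give $U_{pq}\to\infty$ in the regime of Eq. (2), and $U_{pq}\to0$ in that of Eq. (3). The Raman field changes by a cube root of unity under a lattice translation. After a change of phase of the $-$ orbitals in each chain, $H$ is therefore invariant under $y\to y+1$ and $x\to x+3$.

It suffices to analyze Eq. (5) with one large parameter $R=\ell^3$, where $\ell$ is a multiple of $6$. We restrict $\mu$ to a compact interval $J\subset(-2,2)$ with $-2\cos\pi\nu$ in its interior, and assume

$$
U_{pq}\ge R^4,\qquad\|Q\|_*\le e^{-R},\qquad 0<T\le e^{-R}.\tag{6}
$$

From here on, positive constants $c,C,\tau$ depend only on $J$, and $o(1)$ means $R\to\infty$, uniformly in the system size. The pressure of a polarized chain is

$$
P=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\max(-\xi_k,0)>0 .
$$

Our tori have $L$ chains of length $RL$, with $L=48\cdot2^n$. They consist of $L^2$ blocks $b=(j,y)$, each containing the sites of chain $y$ with $-R/2\le x-jR<R/2$. The tent functions $w_b=(1-|x-jR|/R)_+$, supported on chain $y$, sum to one.

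For a weight $w$, define $K[w]$ and $U[w]$ by multiplying each term by $(w_p+w_q)/2$. Assign each monomial of $Q$, with its adjoint, to one of its sites in a periodic way, and let $Q_b$ collect those assigned to block $b$. After adding a constant to $H$,

$$
H=\sum_bh_b,\qquad h_b=K[w_b]+U[w_b]+Q_b+PR .
$$

We also define $N_b^\sigma$ as the number of $\sigma$ atoms in chain $y$, weighted by $\min\{1,(2-|x-jR|/R)_+\}$. Then $\sum_bN_b^\sigma=3N_\sigma$.

The first inequality gives the cost of a defect in a chain. Let $D_b=1$ if both spins occur in $|x-jR|\le3R/4$, or if the interval $R/4\le x-jR\le3R/4$ is empty, and let $D_b=0$ otherwise. We claim that

$$
h_b\ge\tau D_b-o(1).\tag{7}
$$

To prove this, begin with one species. Put $\chi=\sqrt w$ and $a_k=\sum_x\chi_xe^{-ikx}c_x$. The IMS localization formula [14] reads

$$
K[w]=\int\frac{dk}{2\pi}\,\xi_k\,a_k^\dagger a_k-\frac12\sum_x(\chi_{x+1}-\chi_x)^2(c_x^\dagger c_{x+1}+\text{h.c.}).\tag{8}
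$$

A linear ramp of $w$ from $0$ to $1$ over a length $\ell$ contributes norm at most $C\ell^{-1/2}$ to the last term. Since $\{a_k,a_k^\dagger\}=\sum_xw_x$, a trapezoid with two such ramps satisfies

$$
K[w]+P\sum_xw_x\ge\int\frac{dk}{2\pi}\max(-\xi_k,0)\,a_ka_k^\dagger-C\ell^{-1/2}.\tag{9}
$$

This is a Li-Yau bound, of the kind used to prove segregation in the Falicov-Kimball model [15].

Let $E$ be the projector onto an empty interval of length $R/2$ on which $w=1$, and let $\varphi$ be the normalized constant orbital there. Then $E\le c(\varphi)c^\dagger(\varphi)$ and $c^\dagger(\varphi)=\int\frac{dk}{2\pi}\hat\varphi_ka_k^\dagger$. Momenta outside a fixed neighborhood of $k=0$ contribute norm $O(R^{-1/2})$. Within that neighborhood $-\xi_k\ge c$. By Cauchy-Schwarz, the integral in Eq. (9) is therefore at least $cE-C/R$.

Now include both species, center $b$ at $x=0$, and put $M=\ell^2$. Let $E$ refer to the interval $[R/4,3R/4]$. The tent is an average of trapezoids,

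$$
w_b=\frac1M\sum_{i=1}^Mw^{(i)},\qquad w^{(i)}=\min\{1,(i-|x|/\ell)_+\},
$$

supported on $I_i=[-i\ell,i\ell]$. Hops leaving $I_i$ have weight $O(1/\ell)$, and we drop them at that cost. For the moment, restrict to hard-core configurations, with no two atoms at distance $\frac12$. Atoms then cannot pass each other. The number $W_i$ of walls, meaning consecutive atoms of opposite spin within $I_i$, is conserved by $K[w^{(i)}]$.

Fix $i\ge2$ and the sequence of spins in $I_i$. Move each atom to the left by half the number of walls on its left, as in the usual squeezing of hard rods [16]. This maps the configurations and allowed hops bijectively onto those of spinless fermions in an interval of length $2i\ell-W_i/2\ge2\ell$. The trapezoid $\tilde w$ on this shorter interval, again with ramps of length $\ell$, has $\sum\tilde w=(2i-1)\ell-W_i/2$. Equation (9) thus assigns a cost $P/2$ to each wall.

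We must also bound the error from replacing $w^{(i)}$ by $\tilde w$. It involves only the $O(\ell)$ atoms whose squeezed positions are within $\ell+1$ of an end. Their original positions are within $\frac32(\ell+1)<2\ell$ of that end, so at most $W_i-W_{i-2}$ walls separate them from it. Each weight therefore changes by at most $(W_i-W_{i-2})/\ell$. A Hermitian matrix is bounded below by minus the diagonal matrix of its absolute row sums. Hence, on hard-core states,

$$
K[w^{(i)}]+P(2i-1)\ell\ge\frac P4W_i+cE\,\mathbf 1_{i>3M/4}-C(W_i-W_{i-2})-C\ell^{-1/2}.\tag{10}
$$

The term $cE$ comes from Eq. (9) when $W_i=0$, and from the unused half of the wall cost otherwise.

We average Eq. (10) over $i$, bounding the term $i=1$ by its norm $C\ell$. The negative wall terms telescope to at least $-2CW_M/M$. Since $W_M\le W_{M-i}+4i\ell$, half of the positive wall terms with $i$ within $\lceil16C/P\rceil$ of $M$ absorb this loss, up to $O(\ell/M)$. If $D_b=1$, every $i>3M/4$ has $W_i\ge1$ or $E=1$. This proves $K[w_b]+PR\ge\tau D_b-o(1)$ on hard-core states.

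Finally, suppose a normalized vector has a component of norm $z$ that violates the hard core in $[-R,R]$. This component lowers the bound by at most $CRz$, while $U[w_b]$ contributes at least $R^3z^2/4$. The sum is at least $-C/R$. Since $\|Q_b\|=o(1)$, Eq. (7) follows.

The second inequality couples the chains. For $b=(j,y)$ and $b'=(j,y+1)$,

$$
h_b+h_{b'}\ge cR-C\,(N_b^++N_{b'}^-).\tag{11}
$$

The last term bounds the kinetic energy of the $+$ atoms in chain $y$ and the $-$ atoms in chain $y+1$. The other atoms form a ladder. We lower its rung repulsion to $1$ and discard the remaining positive interactions.

The minimal energy per rung $e$ of the infinite ladder is attained by a translation-invariant state, and $e\ge-2P$. Equality would force the one-body density matrix to be the Fermi projector on both legs. The state would then be a product of Fermi seas, which has strictly positive interaction energy. Hence $e+2P>0$, uniformly on $J$ by continuity. Cut the weighted ladder into segments of length about $\sqrt R$, and replace the weight by a constant on each. The error is $O(\sqrt R)$, and an open segment has energy at least $e$ per rung. This proves Eq. (11).

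The third inequality allows states to be glued. All states below are even under fermion parity. For a set $X$ of blocks, define the local grand potential

$$
\Omega_\omega(X)=\sum_{b\in X}\omega(h_b)-TS(\omega|_X).
$$

Write $\Omega_\omega$ for its value on the whole torus, and $\Omega_L=\min_\omega\Omega_\omega$. Blocks are adjacent if they share an edge or a corner in the $(j,y)$ grid. The set $\partial X$ consists of the blocks within distance one of both $X$ and its complement.

Partition a torus of size $L$ into sets $X_i$. Let $\omega_i$ be a state on this torus, or on another one containing a copy of $X_i\cup\partial X_i$. For either choice of $\sigma$,

$$
\Omega_L\le\sum_i\Big\{\Omega_{\omega_i}(X_i)+\sum_{b\in\partial X_i}\big[C\,\omega_i(N_b^{-\sigma})+o(1)\big]\Big\}.\tag{12}
$$

To construct a trial state, first replace the $-\sigma$ modes of $\omega_i$ in $\partial X_i$ by the vacuum. This cannot raise $U$. Because $2|\langle c_p^\dagger c_q\rangle|\le\langle n_p+n_q\rangle$, it changes the weighted kinetic energy by at most the displayed minority terms. Now take the graded product of the resulting states, and restrict it to the canonical fermions

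$$
c_p=\sum_i\sqrt{w_i(p)}\;c_p^{(i)},\qquad w_i=\sum_{b\in X_i}w_b .
$$

This is Fock-space localization [17] run in reverse. We check the four contributions to its grand potential.

- In $K$, cross terms between different $i$ vanish by parity. Equation (8) recovers each $K[w_i]$ with error $O(R^{-1/2})$ per boundary block.
- A term of $U$ vanishes if its $-\sigma$ site lies in a boundary block. Otherwise both of its sites have $w_i=1$ for the same $i$, and its expectation is that in $\omega_i$.
- A monomial of $Q$ keeps its expectation unless its assigned site is within its own diameter of a boundary block. Such monomials have total norm at most $CR\|Q\|_*$ per boundary block.
- Outside the boundary blocks, the trial state is the product of the restrictions of the $\omega_i$. Adding or removing a block changes an entropy by at most $2R\ln2$, which costs $O(TR)$.

These bounds prove Eq. (12).

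The fourth inequality converts grand potential costs into probabilities. It is a form of the energy-entropy balance [18] with an exponential weight. Let $\rho$ be the Gibbs state and $G\ge0$ a function of the occupation numbers. Set

$$
\gamma=R^{1/4},\qquad F=e^{-\gamma G/2},\qquad Z=\rho(F^2),\qquad\omega=F\rho F/Z .
$$

Then

$$
\gamma\,\omega(G)\le\ln\frac1Z,\qquad \Omega_\omega-\Omega_\rho\le T\ln\frac1Z+\Delta .\tag{13}
$$

Here $\Delta$ is the sum, over the monomials of $H$, of $|\text{coefficient}|\,[\cosh(\gamma\,\delta G/2)-1]$, where $\delta G$ is the largest change of $G$ that the monomial can produce. In particular, $U$ does not contribute.

The first bound is Jensen's inequality applied to $\omega(e^{\gamma G})=1/Z$. For the second, note that $\omega'=\rho^{1/2}F^2\rho^{1/2}/Z$ has the same entropy as $\omega$ and obeys $\omega'\le\rho/Z$. Thus $\Omega_{\omega'}-\Omega_\rho=TS(\omega'\|\rho)\le T\ln(1/Z)$. The remaining energy difference is

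$$
\omega(H)-\omega'(H)=\omega\big(H-\tfrac12FHF^{-1}-\tfrac12F^{-1}HF\big)\le\Delta .
$$

We now turn to the induction. Fix a small $\eta>0$, to be chosen independently of $R$. The hypothesis at size $L$ is that there are two states $\rho^\pm$, invariant under block translations, with

$$
\Omega_{\rho^\sigma}\le\Omega_L+\eta,\qquad\rho^\sigma(N_{-\sigma})\le\eta L^2 .\tag{14}
$$

The first error is bounded for the whole torus, not per block. Equation (7) and a polarized Fermi sea as trial state show that $f=\Omega_L/L^2$ is $o(1)$ for every $L$. At $L=48$, the two polarized Fermi seas therefore satisfy Eq. (14) when $R$ is large.

Assume Eq. (14) at size $L$. Strong subadditivity, which holds for lattice fermions [19], gives $S(\rho^\sigma|_X)\ge|X|S(\rho^\sigma)/L^2$. To see this, expand the entropy in conditional entropies of single blocks and average over translates of $X$. Consequently

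$$
\Omega_{\rho^\sigma}(X)\le f|X|+\eta.\tag{15}
$$

Now let $\omega$ be a state on the torus of size $2L$, and let a nonempty $X$ fit in a square of side $L/4$. Copy $X$ into the smaller torus, and glue $\omega$ on $X$ to $\rho^\sigma$ on its complement. Equations (12) and (15) give

$$
\Omega_\omega(X)\ge f|X|-C\sum_{b\in\partial X}\big[\omega(N_b^{-\sigma})+\eta\big].\tag{16}
$$

The same $f$ appears for both signs of $\sigma$. Droplets of either phase and of any shape can therefore be compared with no error proportional to their volume.

We next define contours on the torus of size $2L$. In an occupation configuration, let $r_\sigma(b)$ be the distance from the center of $b$ to the nearest $\sigma$ atom in its chain, measured in units of $R$ and truncated at $3$. Give $b$ the label $\sigma$ if $r_\sigma\le1$ and $r_{-\sigma}>2$, and the label $0$ if neither sign qualifies. Neighbors in a chain cannot carry opposite nonzero labels.

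A block is *correct* if the $7\times7$ square around it carries a single nonzero label. A *contour* is a connected component of incorrect blocks. It is *small* if it fits in a square of side $L/4$, and *large* otherwise. We consider sets $\Gamma$ of two kinds.

1. $\Gamma$ is a small contour.
2. A large contour exists, and $\Gamma$ is the union of a fixed square grid of spacing $L/4$ with all contours that meet or adjoin the grid.

The grid has at most $32L$ blocks and meets every large contour. In both cases, then, at least $|\Gamma|/129$ blocks of $\Gamma$ are incorrect. Every component $X$ of the complement fits in a square of side $L/4$, except the exterior in the first case. The blocks of $X$ adjacent to $\Gamma$ are correct, and they form a connected set [11]. Hence $\partial X$ carries a single nonzero label.

Every incorrect block of $\Gamma$ is within distance three of a label $0$, or of a vertical pair of opposite labels, that also lies in $\Gamma$. Let $n_0$ count the labels $0$ in $\Gamma$. Let $n_{-+}$ count the vertical pairs with $-$ below $+$, and $n_{+-}$ those with $+$ below $-$. Equation (11) penalizes only the first orientation.

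To control the second, give each component of the complement the label of its boundary. This creates no further zeros or opposite pairs. Going around a column, the label $+$ is entered as often as it is left, so $n_{+-}\le n_{-+}+n_0$. Therefore

$$
n_0+n_{-+}\ge c|\Gamma|.\tag{17}
$$

Fix a possible $\Gamma$ together with its labels on $\Gamma\cup\partial\Gamma$. Define $G=\sum_{b\in\Gamma\cup\partial\Gamma}G_b$, where

$$
G_b=\begin{cases}N_b^{-\sigma}&\text{for label }\sigma,\\[2pt]\sum_\sigma\min\{1,\;4(1-r_\sigma)_+,\;(r_{-\sigma}-2)_+\}&\text{for label }0.\end{cases}
$$

The function $G$ vanishes whenever these labels occur, so their probability is at most $Z=\rho(e^{-\gamma G})$.

A hop of $K$ changes $G$ by at most $C/R$, and only $CR|\Gamma|$ hops change it at all. A monomial of $Q$ changes it by at most $C$, and must touch one of $CR|\Gamma|$ sites to do so. In Eq. (13) we thus have

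$$
\Delta\le C\big(\gamma^2/R+Re^{C\gamma-R}\big)|\Gamma|=o(1)|\Gamma| .
$$

Consider a block $b=(j,y)$ assigned the label $0$. The seven blocks $b'=(j',y)$ with $|j'-j|\le3$ all belong to $\Gamma$. If they all have $D_{b'}=0$, each of their windows contains one species, and consecutive windows share an atom. Then $r_\sigma\le3/4$ and $r_{-\sigma}=3$ for some $\sigma$, so $G_b=1$. Thus $G_b+\sum_{b'}D_{b'}\ge1$ in every configuration.

The $n_{-+}$ pairs are disjoint. We apply Eq. (11) to them, using $cR\ge\tau(1+D_b+D_{b'})$, and apply Eq. (7) to the other blocks of $\Gamma$. With Eq. (17), and since the entropy costs only $O(TR)$ per block, the weighted state $\omega$ of Eq. (13) satisfies

$$
\Omega_\omega(\Gamma)\ge c|\Gamma|-C\omega(G).\tag{18}
$$

By subadditivity of the entropy, $\Omega_\omega\ge\Omega_\omega(\Gamma)+\sum_X\Omega_\omega(X)$, summed over the components of the complement. We bound each nonexterior term by Eq. (16), choosing $\sigma$ to be the label of $\partial X$. Its minority terms are then part of $G$.

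It remains to bound $\Omega_{2L}$ from above. In the first case, glue $\omega$ on the exterior $X_0$ to the matching $\rho^\sigma$ on the rest. Equations (12) and (15) give

$$
\Omega_{2L}\le\Omega_\omega(X_0)+f|X_0^c|+C\omega(G)+C\eta|\Gamma| .
$$

In the second case, glue copies of $\rho^+$ on $64$ squares of side $L/4$. This gives $\Omega_{2L}\le4L^2f+C\eta L$, and here $L\le|\Gamma|$. In both cases the volume terms cancel except for $f|\Gamma|=o(1)|\Gamma|$, leaving

$$
\Omega_\omega-\Omega_{2L}\ge\big[c-C\eta-o(1)\big]|\Gamma|-C\omega(G).
$$

We choose $\eta$ so that $C\eta\le c/2$, and then take $R$ large. Equation (13) now yields $(T+C/\gamma)\ln(1/Z)\ge c|\Gamma|/4$. Hence

$$
\text{Prob}(\Gamma\text{ with its labels})\le e^{-c\gamma|\Gamma|}.\tag{19}
$$

The rest is the Peierls sum. At most $C^n$ labeled connected sets of $n$ blocks contain a given block. A small contour of $n$ blocks that encloses a block passes within distance $n$ of it. By Eq. (19), the probability that a large contour exists, or that a given block lies on or inside a small one, is at most $Ce^{-c\gamma}$.

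When there is no large contour, the blocks exterior to all contours are connected and correct. They share one label and contain no atom of the opposite spin. Each other block holds at most $2R$ atoms, so

$$
\rho\big(\min(N_+,N_-)\big)\le CRe^{-c\gamma}(2L)^2 .\tag{20}
$$

To close the induction, apply Eq. (13) with $G=N_{-\sigma}/(2L)^2$. Only $Q$ changes this function, so $\Delta\le CRe^{\gamma-R}=o(1)$. The symmetry $\hat U_2$, Jensen's inequality and Eq. (20) give

$$
Z\ge\tfrac12\rho\big(e^{-\gamma\min(N_+,N_-)/(2L)^2}\big)\ge\tfrac13 .
$$

The weighted state is invariant under block translations. It has excess grand potential $o(1)$ and $\omega(G)\le(\ln3)/\gamma$. This is Eq. (14) at size $2L$, so Eq. (20) holds on every torus of size at least $96$ in our sequence.

We can now fix the filling. Without the added constant, the grand potential per unit cell is $-P(\mu)+o(1)$, uniformly on $J$. By concavity, the filling is $P'(\mu)+o(1)=\pi^{-1}\arccos(-\mu/2)+o(1)$ in the interior of $J$. It is continuous and increasing in $\mu$, so it equals $\nu$ at some $\mu\in J$. Equation (20) then gives $m_z\ge1-Ce^{-c\gamma}/\nu$. We choose $R$ large, set $\delta=e^{-R}$, and take $s_0$ large enough to ensure Eq. (6). This proves Eq. (2).

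In the regime of Eq. (3), both $U$ and $Q$ have arbitrarily small norm per unit cell. With $N_c$ the number of unit cells and $\Theta$ the step function, the variational principle gives

$$
\sum_{\mathbf k,\sigma}|\xi_k|\,\big\langle|n_{\mathbf k\sigma}-\Theta(-\xi_k)|\big\rangle=o(1)N_c .\tag{21}
$$

For any $\mu$, the fraction of momenta with $|\xi_k|\le z$ is $O(\sqrt z+1/R)$. Both $N_+$ and $N_-$ therefore differ from the same number by $o(1)N_c$ in mean absolute value. This proves Eq. (3).

The ordered states are itinerant. Applied to $\rho^\sigma$, the argument of Eq. (21) shows that the majority momentum distribution differs from a Fermi sea of filling $\nu$ by $o(1)$ per unit cell. Their magnetization is also spontaneous in the thermodynamic sense. Using $\rho^\pm$ as trial states, a Zeeman term $-h(N_+-N_-)$ lowers the grand potential per unit cell by at least $[\nu-o(1)]|h|$ as $L\to\infty$, which produces a cusp at $h=0$.

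The result has definite limits. It concerns the two-band model at large depth and weak Raman coupling, and it does not establish the shallow-lattice phase diagram of Ref. [2]. The attenuation may be arbitrarily slight, but the proof needs $\lambda<1$, so the threefold rotation is broken explicitly and only $\hat U_2$ is broken spontaneously. The constants are far from optimal, and the temperature scale falls with $t$, so we make no estimate for a present experiment. We also do not exclude additional pairing or density-wave order in a narrow shell around the Fermi surface. The ferromagnetism holds whether or not such order occurs.

The order would be visible with the spin-resolved band mapping proposed in Ref. [2]. In the regime of Eq. (3), each spin fills a strip covering a fraction $\nu/2$ of the Brillouin zone, up to small corrections. In the regime of Eq. (2), one strip is nearly empty and the other has doubled in width.

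---

[1] G.-B. Jo *et al.*, Science **325**, 1521 (2009); D. Pekker *et al.*, Phys. Rev. Lett. **106**, 050402 (2011); C. Sanner *et al.*, Phys. Rev. Lett. **108**, 240404 (2012).

[2] S. K. Baur and N. R. Cooper, Phys. Rev. Lett. **109**, 265301 (2012).

[3] N. R. Cooper, Phys. Rev. Lett. **106**, 175301 (2011); N. R. Cooper and J. Dalibard, Europhys. Lett. **95**, 66004 (2011).

[4] S. C. Davenport and N. R. Cooper, arXiv:1504.07232.

[5] S. Pilati, I. Zintchenko, and M. Troyer, Phys. Rev. Lett. **112**, 015301 (2014).

[6] O. E. Sommer and N. R. Cooper, arXiv:2509.01481.

[7] Y.-C. Lee, N. V. Prokof'ev, and A. V. Chubukov, arXiv:2607.13675; J. Wang and P. Pieri, arXiv:2606.16912.

[8] See, for example, A. Tanaka and H. Tasaki, Phys. Rev. Lett. **98**, 116402 (2007); Y. Li, E. H. Lieb, and C. Wu, Phys. Rev. Lett. **112**, 217201 (2014).

[9] N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996); C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).

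[10] C. Yin and A. Lucas, arXiv:2603.13212.

[11] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 7. We use the fact that a subset of $\mathbb Z^2$ has a connected boundary if both it and its complement are connected, with corner adjacency throughout.

[12] A. Outassourt, J. Funct. Anal. **72**, 65 (1987); U. Carlsson, Asymptotic Anal. **3**, 189 (1990). The pointwise bound follows from the weighted $L^2$ estimates by elliptic regularity.

[13] B. Simon, Ann. Phys. (N.Y.) **158**, 415 (1984).

[14] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

[15] P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983); J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002); D. Ueltschi, arXiv:math-ph/0311049.

[16] F. C. Alcaraz and R. Z. Bariev, Phys. Rev. E **60**, 79 (1999); S.-A. Cheong and C. L. Henley, arXiv:0907.4228. A related solvable zigzag ladder is studied in arXiv:0708.1375.

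[17] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999); M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[18] G. L. Sewell, Commun. Math. Phys. **55**, 53 (1977).

[19] H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).
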